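\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wk}[1]{[\![#1]\!]}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Motion of Schr\"odinger Maps and Vortex Membranes\\ in the Presence of a Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger flow from a compact manifold with boundary into an almost Hermitian manifold, and the skew mean curvature flow of a vortex membrane whose boundary is fixed or slides on a curved wall. Both problems are shown to be uniquely solvable locally in time, in every dimension, under the necessary compatibility conditions. The results follow from a well-posedness theorem for quasilinear Schr\"odinger systems of variational type with Dirichlet or fully nonlinear natural boundary conditions.
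\end{abstract}

\section{Introduction}
This paper establishes the time-local solvability of two initial-boundary value problems. Let $M$ be a compact smooth manifold of dimension $d\geq1$. Its boundary is the disjoint union of $\Gamma_D$ and $\Gamma_N$, each of which is a possibly empty union of components of $\partial M$. The first problem is for the Schr\"odinger flow,
\begin{equation}\label{SM}
\left\{\begin{array}{ll}
u_t=J(u)\tau_{g_t}(u), & x\in M,\ t>0,\\
u(x,0)=u_0(x), & x\in M,\\
u=u_0, & x\in\Gamma_D,\ t>0,\\
\partial_{\nu_t}u=0, & x\in\Gamma_N,\ t>0.
\end{array}\right.
\end{equation}
Here, $u$ takes values in an almost Hermitian manifold $(N,J)$, $g_t$ is a smooth family of metrics on $M$, $\tau_{g_t}$ is the tension field, and $\nu_t$ is the outward unit normal. For $N=\mathbf{S}^2$ this is the undamped Landau--Lifshitz equation $u_t=u\times\Delta u$. The second problem is for the skew mean curvature flow,
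\begin{equation}\label{SMCF}
\left\{\begin{array}{ll}
f_t=J\mathbf{H}, & x\in M,\ t>0,\\
f(x,0)=f_0(x), & x\in M,\\
f=f_0, & x\in\Gamma_D,\ t>0,\\
f\in S,\quad \mu\perp S, & x\in\Gamma_N,\ t>0.
\end{array}\right.
\end{equation}
Here, $M$ is oriented, $f(\cdot,t)$ is an immersion into an oriented Riemannian manifold $N$ of dimension $d+2$, $\mathbf{H}$ is the mean curvature vector, $J$ is the positive rotation by $\pi/2$ in the normal plane, $\mu$ is the outward unit conormal, and the wall $S$ is an embedded hypersurface of $N$. For $d=1$ and $N=\mathbf{R}^3$ the equation is the localized induction equation $f_t=f_s\times f_{ss}$ for a vortex filament.

When there is no boundary, local solvability of the Schr\"odinger flow is well understood. See Ding and Wang \cite{DW} and McGahagan \cite{Mc} for K\"ahler targets, and Chihara \cite{Ch} for almost Hermitian targets. Much less is known when there is a boundary and $d\geq2$. Chen and Wang treated the Neumann problem for $N=\mathbf{S}^2$ on Euclidean domains with $d\leq3$. They constructed $H^3$ solutions in \cite{CW1}, and smooth solutions under the necessary compatibility conditions in \cite{CW2}. Their estimates use the algebra of the exterior product, and they pose the case of a general compact K\"ahler target as Problem b of \cite{CW2}, to be addressed in later work. Chen, Wang, and Wang \cite{CWW} describe the case $d\geq4$ as a long-standing open problem. They also ask about time-dependent metrics (their question $Q_0$), and treat metrics which are pulled back by a volume preserving flow. Theorem \ref{thSM} below answers these three questions and covers the Dirichlet problem as well. For $d\leq3$ it starts at $H^5$, as does the main theorem of \cite{CW2}, so it does not contain the $H^3$ results of \cite{CW1,CWW}.

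The initial value problem for the skew mean curvature flow was solved by Song and Sun \cite{SS} and Song \cite{So} for closed submanifolds, and by Huang and Tataru \cite{HT} in a noncompact setting. The results with boundary that we know of concern $d=1$ and linear boundary conditions, such as those produced by a flat wall. See Nishiyama and Tani \cite{NT}, Aiki and Iguchi \cite{AI1,AI2}, and Aiki \cite{Ai}. A curved wall is mentioned in \cite{AI2}, and the free boundary problem for membranes is mentioned in \cite{CWW}, but neither is treated there. Theorem \ref{thSMCF} solves (\ref{SMCF}) for every $d$ and every wall.

We reduce both problems to the system
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\Omega(t,x,u)u_t={\rm div}\,L_\xi(t,x,u,\nabla u)-L_u(t,x,u,\nabla u), & x\in M,\ t>0,\\
u(x,0)=u_0(x), & x\in M,\\
u=u_0, & x\in\Gamma_D,\ t>0,\\
\nu\cdot L_\xi(t,x,u,\nabla u)=0, & x\in\Gamma_N,\ t>0,
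\end{array}\right.
\end{equation}
where $\Omega$ is skew-symmetric and invertible and $L(t,x,u,\xi)$ is a Lagrangian with coercive second variation. This class includes the quasilinear Hamiltonian Schr\"odinger equations, which were solved on tori by Feola and Iandoli \cite{FI}, and in $H^s$ with $s>d/2+3$ by Iandoli \cite{Ia}, by paradifferential calculus. Shatah and Zeng \cite{SZ} give an abstract local theory which applies to such equations, with the Hessian of the Hamiltonian as the energy. We know of no general result with boundary conditions. We prove that (\ref{P}) is well-posed in $H^s$ for every odd integer $s>d/2+3$, without assumptions on the size of the datum or the shape of the boundary.

The main difficulty is a loss of derivatives at the boundary. Put $v=\partial_t^mu$ and $Dv=(v,\nabla v)$, and write $\partial_t^m(L_u,L_\xi)=BDv+G$, where $B$ is the Hessian of $L$ and $G$ is of lower order. The time derivative of $(BDv,Dv)$ contains a boundary integral involving $v_t$, which the energy does not control. Aiki and Iguchi \cite[Section 6.2]{AI2} met such a term for a vortex filament with axial flow on the half line. They added to the energy the product of the highest derivative with the lower order part of the time-differentiated boundary condition. The uncontrolled trace is then multiplied by the whole boundary condition, which vanishes. We take this idea from their paper. In our setting it leads to the energy
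\begin{equation}\label{modE}
\tfrac12(BDv,Dv)+(G,Dv).
\end{equation}
The added term turns out to remove the interior loss of derivatives in the quasilinear equation at the same time, so that no gauge transformation is needed.

We also follow \cite{AI2} in regularizing the equation and correcting the initial datum. Corrections of this kind go back to Rauch and Massey \cite{RM}. Our regularization turns the problem into an ordinary differential equation, and our correction uses a Fredholm argument. The recovery of spatial regularity from time derivatives by elliptic estimates is classical for quasilinear wave equations, see Dafermos and Hrusa \cite{DH} and Koch \cite{Ko}, and is also used in \cite{CW1,CW2}.

The paper is arranged as follows. Section 2 fixes the notation and states the results. Section 3 treats the compatibility conditions and the correction of the datum. Section 4 proves the energy estimate for the linear problem, and section 5 solves (\ref{P}). Sections 6 and 7 deal with (\ref{SM}) and (\ref{SMCF}).

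\section{Function Spaces, Assumptions, and Main Theorems}
Fix a metric on $M$ and a real vector bundle $E$ over $M$ with a metric and a metric connection $\nabla$. The unknown in (\ref{P}) is a section of $E$, and $Du=(u,\nabla u)$ is a section of $E^1=E\oplus(T^*M\otimes E)$. We write $H^s$ for the Sobolev space of sections of any of our bundles, $\|\cdot\|_s$ for its norm, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. Set
\[
V=\{\varphi\in H^1;\ \varphi=0\mbox{ on }\Gamma_D\},\qquad \|\varphi\|_1=\|D\varphi\|,
\]
and regard $L^2$ as a subspace of the dual $V^*$. For $F\in L^2$, let $D^*F\in V^*$ be the functional $\varphi\mapsto(F,D\varphi)$. Let $Y^l=D^*H^l$, with the quotient norm. By the regularity theory of the Laplacian, $D^*D:V\cap H^{l+1}\to Y^l$ is an isomorphism, and $H^{l-1}\subset Y^l$ for $l\geq1$. In particular, smooth elements are dense in $V\cap H^{l+1}$. We put
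\[
X^m_T=\bigcap_{j=0}^mC^j\big([0,T];H^{2(m-j)+1}\big),\qquad
\tilde X^m_T=\bigcap_{j=0}^mW^{j,\infty}\big(0,T;H^{2(m-j)+1}\big).
\]
Throughout the paper
\[
m\geq m_0:=[d/4]+2,\qquad r=2m,
\]
so that $r\geq4$ and $r-2\geq(d+1)/2$. By interpolation and Sobolev's embedding, $\tilde X^m_T\subset C^1([0,T];C^1)\cap C([0,T];C^2)$. A bounded sequence in $\tilde X^m_T$ has a subsequence which converges in $X^{m-1}_T$ and in these two spaces.

Let $\cO\subset E^1$ be open. We assume that $L(t,x,u,\xi)$ is a smooth real function for $t\in\mathbf{R}$ and $(x,u,\xi)\in\cO$, and that $\Omega(t,x,u)$ is a smooth, skew-symmetric, invertible endomorphism of $E_x$ for the same arguments. Let $a=(L_u,L_\xi)$ and $B$ be the gradient and the Hessian of $L$ in $(u,\xi)$. When these functions are evaluated along a section, $\partial_t$ and $\nabla$ denote total derivatives. Problem (\ref{P}) reads
\begin{equation}\label{W}
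\Omega u_t+D^*a=0\ \mbox{ in }V^*,\qquad u_t\in V,\qquad u(0)=u_0.
\end{equation}

Given a compact set $\mathcal{K}\subset\cO$ and $c,\lambda,K>0$, the corresponding {\it admissible class} is the set of pairs $(t,w)$ such that $|t|\leq K$, $\|w\|_{C^2}\leq K$, $Dw$ takes values in $\mathcal{K}$, and $B=B(t,Dw)$ satisfies
\begin{equation}\label{Ga}
(BD\varphi,D\varphi)+\lambda\|\varphi\|^2\geq c\|\varphi\|_1^2\qquad(\varphi\in V).
\end{equation}
Such an inequality holds if $L_{\xi\xi}$ is positive definite along $Dw$. If $\Gamma_N$ is empty, the Legendre--Hadamard condition is enough, by G{\aa}rding's inequality.

We can now state the results. The compatibility conditions say that the time derivatives at $t=0$, computed from the equation, are consistent with the boundary conditions. They are written out in Definitions \ref{cc}, \ref{ccSM}, and \ref{ccSMCF}.

\begin{Th}\label{thP}
For each admissible class $\cA$ and each $K_0>0$ there is $T>0$ with the following property. Let $m\geq m_0$, and let $u_0\in H^{2m+1}$ satisfy $(0,u_0)\in\cA$, $\|u_0\|_{2m_0+1}\leq K_0$, and the compatibility conditions up to order $m$. Then {\rm(\ref{P})} has a solution $u\in X^m_T$, which is unique in $C^1([0,T];C^1)$. On the set of such data, the map $u_0\mapsto u$ is continuous from $H^{2m+1}$ to $X^m_T$.
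\end{Th}

\begin{Th}{\rm (Schr\"odinger flow)}\label{thSM}
Let $m\geq m_0$ and $u_0\in H^{2m+1}(M;N)$. Problem {\rm(\ref{SM})} has a solution of class $X^m_T$ for some $T>0$ if and only if $u_0$ satisfies the compatibility conditions up to order $m$. The solution is unique, $T$ can be chosen locally uniformly in $u_0$, and the solution depends continuously on $u_0$ in these spaces. If $u_0$ is smooth and satisfies the conditions of all orders, the solution is smooth on $M\times[0,T]$ for some $T>0$.
\end{Th}

\begin{Th}{\rm (Vortex membranes)}\label{thSMCF}
Let $f_0$ be a smooth immersion. Problem {\rm(\ref{SMCF})} has a smooth solution on $M\times[0,T]$ for some $T>0$ if and only if $f_0$ satisfies the compatibility conditions. The solution is unique.
\end{Th}

\section{Regularized Problem and Compatibility Conditions}
We will obtain the solution of (\ref{W}) as a limit of solutions of
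\begin{equation}\label{R}
\Omega u_t+D^*a+\ep\big(D^*\partial_ta+\lambda u_t\big)=D^*F,\qquad u_t\in V,\qquad u(0)=p_0,
\end{equation}
as $\ep\to+0$, $F\to0$, and $p_0\to u_0$. In this section we prepare the choice of $p_0$ and $F$.

\subsection{Nonlinear Terms and Compatibility Conditions}
A {\it jet} is a sequence $p=(p_0,p_1,\ldots)$ of sections of $E$. We set
\[
\tn{p}_k=\sum_{2j\leq k}\|p_j\|_{k+1-2j},\qquad \wk{p}=\tn{p}_{r-2}^{1/8}\tn{p}_r^{7/8}.
\]
An $m$-jet is a tuple $(p_0,\ldots,p_m)$ with $\tn{p}_r<\infty$, extended by zeros if necessary. For a function $u(t)$, these notations refer to the jet $p_j=\partial_t^ju(t)$. Conversely, an expression in $u$ and its derivatives is evaluated on a jet by substituting $p_j$ for $\partial_t^ju$. In this sense we put
\[
U=Du,\qquad a_j=\partial_t^ja,\qquad \omega_j=\partial_t^j(\Omega u_t).
\]

We give $\nabla^i\partial_t^jU$ the weight $i+2j$. A {\it monomial} is a multilinear expression in such derivatives, of weights $w_1\geq\cdots\geq w_q\geq1$, whose coefficient is a smooth function of $(t,x,U)$. Its {\it weight} is $\sum w_i$ and its {\it order} is $w_1$. Both are zero if $q=0$. Since $\Omega$ does not depend on $\nabla u$, we have $D(\Omega\varphi)=\hat\Omega D\varphi$ with a smooth $\hat\Omega(t,x,U)$. The chain rule gives
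\begin{equation}\label{chain}
\nabla^ia_j=B\nabla^iDp_j+\mathcal{R}_{i+2j},\qquad
\nabla^iD\omega_j=\hat\Omega\nabla^iDp_{j+1}+\mathcal{R}_{i+2j+2},
\end{equation}
where $i+2j\geq1$ in the first formula, and $\mathcal{R}_w$ stands for a sum of monomials of weight at most $w$ and order at most $w-1$.

\begin{lm}\label{mono}
Consider jets with $(t,p_0)$ in a fixed admissible class, and let $Q$ be a monomial.
\begin{itemize}
\item[{\rm(a)}] If $k\geq2m_0$ and $Q$ has weight at most $k+2$ and order at most $k$, then $\|Q\|\leq C(\tn{p}_k)$. Moreover, $p\mapsto Q\in L^2$ is Lipschitz for $\tn{\cdot}_k$ on bounded sets.
\item[{\rm(b)}] If in addition $k=r$ and $m>m_0$, then $\|Q\|\leq C(\tn{p}_{r-2})(1+\tn{p}_r)$.
\item[{\rm(c)}] If $Q$ has weight at most $r$ and order at most $r-1$, then
\begin{gather*}
\|Q\|\leq C(\tn{p}_{r-2})(1+\tn{p}_r)^{7/8},\\
\|Q(t,p)-Q(\tilde t,\tilde p)\|\leq C(\tn{p}_r,\tn{\tilde p}_r)\big(|t-\tilde t|+\wk{p-\tilde p}\big).
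\end{gather*}
\end{itemize}
\end{lm}
\pf If $\sigma>d/2$ and $s\geq0$, then $H^s\subset L^\gamma$ for $1/\gamma=(\sigma-s)_+/(2\sigma)$. H\"older's inequality therefore gives
\begin{equation}\label{prod}
\|z_1\cdots z_q\|\leq C\prod\|z_i\|_{s_i}\qquad\mbox{if } s_i\geq0\mbox{ and }\sum(\sigma-s_i)_+\leq\sigma.
\end{equation}
A factor of weight $w\leq k$ is bounded in $H^{k-w}$ by $C\tn{p}_k$. If $w\leq r-1$, it is bounded in $H^{r-w-1/4}$ by $C\wk{p}$, by interpolation. The coefficient and the factors of weight one are bounded in $L^\infty$ on the admissible class. We may thus assume that $q\geq2$ and that all $w_i\geq2$.

For (a) take $\sigma=k-2$ and $s_i=k-w_i$. Then $\sum(w_i-2)\leq\sigma$.

For (b) we have $r\geq6$. Take $\sigma=r-4$, $s_1=r-w_1$, and $s_i=r-2-w_i\geq0$ for $i\geq2$. The sum in (\ref{prod}) is $(w_1-4)_++\sum_{i\geq2}(w_i-2)$. It is at most $r-4$ if $w_1\geq4$, and at most $r/3\leq r-4$ if $w_1\leq3$.

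For (c) take $\sigma=r-9/4$, $s_1=r-w_1-1/4$, and $s_i=r-2-w_i\geq0$ for $i\geq2$. The sum is $w_1-2+\sum_{i\geq2}(w_i-1/4)\leq\sigma$.

The estimates for differences follow by changing one factor at a time, since $\|Dp_0-D\tilde p_0\|_{C^1}\leq C\|p_0-\tilde p_0\|_r\leq C\wk{p-\tilde p}$. \epf

Let $u_0\in H^{r+1}$, with $(0,u_0)$ in an admissible class. Put $P_0=u_0$. Since $\omega_j-\Omega p_{j+1}$ and $a_j$ depend only on $p_0,\ldots,p_j$, the equation in (\ref{P}), differentiated $j$ times at $t=0$, defines $P_{j+1}$ from $P_0,\ldots,P_j$. By induction and Lemma \ref{mono}(a), $P=(P_0,\ldots,P_m)$ is an $m$-jet. It depends continuously on $u_0$, and $\tn{P}_r\leq C(\|u_0\|_{r+1})$.

\begin{df}{\rm (Compatibility conditions for (\ref{P}))}\label{cc}
The datum $u_0\in H^{2m+1}$ satisfies the compatibility conditions up to order $m$ if $P_j=0$ on $\Gamma_D$ for $1\leq j\leq m$, and if $\nu\cdot\partial_t^jL_\xi$, evaluated on $P$ at $t=0$, vanishes on $\Gamma_N$ for $0\leq j<m$.
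\end{df}
Equivalently, $u_0$ is the first entry of an $m$-jet $p$ which satisfies
\begin{equation}\label{ccw}
p_j\in V\quad(1\leq j\leq m),\qquad \omega_j+D^*a_j=0\quad(0\leq j<m)
\end{equation}
at $t=0$. Such a jet is necessarily $P$. The jet of a solution in $X^m_T$ satisfies (\ref{ccw}) at every time, so the conditions are necessary.

\subsection{Elliptic Estimates}
The next lemma is formulated so that it applies to the nonlinear flux $a$ as well as to its time derivatives.

\begin{lm}\label{ell}
Let $B\in C^1$ be symmetric and satisfy {\rm(\ref{Ga})}. Let $l\geq1$, $v\in H^l$, $W\in H^{l-1}$, and $b\in H^{l+1}$ with $v-b\in V$. If $D^*W\in Y^l$ and $R:=\nabla^{l-1}W-B\nabla^{l-1}Dv\in H^1$, then $v\in H^{l+1}$ and
\[
\|v\|_{l+1}\leq C\big(\|D^*W\|_{Y^l}+\|R\|_1+\|b\|_{l+1}+\|v\|_l+\|W\|_{l-1}\big),
\]
where $C$ depends on $B$ only through $c$, $\lambda$, and $\|B\|_{C^1}$.
\end{lm}
\pf Write $D^*W=D^*F$ with $F\in H^l$. Replacing $v$ by $v-b$ and $W$ by $W-F$, we may assume that $v\in V$ and $D^*W=0$. For $l=1$ we have $D^*BDv=-D^*R$, and the assertion is the $H^2$ regularity theorem for coercive systems with Lipschitz coefficients, proved by difference quotients \cite{Ni}, \cite[Chapter 4]{ML}.

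Let $l\geq2$, and let $Z$ be a product of $l-1$ covariant derivatives along smooth vector fields tangent to $\partial M$. Then $Zv\in V$. The formal adjoint $Z^*$ preserves the smooth elements of $V$, and $DZ^*=(Z^*+Z_1)D$, where $Z_1$ is a tangential operator of order at most $l-2$. Tangential integration by parts produces no boundary terms. Testing with $Z^*\varphi$ therefore gives $D^*(ZW+Z_1^*W)=0$. Both $Z_1^*W$ and $ZW-BDZv$ are bounded in $H^1$ by the right-hand side of the claim. The case $l=1$ now bounds $Zv$ in $H^2$.

It remains to treat derivatives of order $l+1$ with more than two normal directions. In a boundary chart with normal coordinate $x_d$, the expression $\sum_i\partial_iW^i$ equals a linear combination of the components of $W$. Applying $\partial^\alpha$ with $|\alpha|=l-1$, we find that $\sum_{i,k}B^{ik}\partial_i\partial_k\partial^\alpha v$ is bounded in $L^2$ by the same quantity. Testing (\ref{Ga}) with rapidly oscillating functions shows that $B^{dd}$ is uniformly positive definite. We solve for $\partial_d^2\partial^\alpha v$ and conclude by induction on $\alpha_d$. \epf

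\begin{lm}\label{iso}
Let $(t,w)$ lie in an admissible class, $w\in H^{r+1}$, $\beta\geq0$, and $0\leq l\leq r$. With coefficients evaluated at $(t,w)$, the operator $D^*BD+\lambda+\beta\Omega$ is an isomorphism from $V\cap H^{l+1}$ onto $Y^l$. Its inverse is bounded in terms of the class, $\beta$, and $\|w\|_{r+1}$.
\end{lm}
\pf The operator is bounded because $B,\Omega\in H^r$. Since $\Omega$ is skew-symmetric, the case $l=0$ is the Lax--Milgram theorem. We proceed by induction on $l$, using Lemma \ref{ell} with $W=BDv$. Here $\|R\|_1\leq C\|B\|_r\|v\|_l$ by (\ref{prod}) with $\sigma=r-1$. \epf

\subsection{Correction of the Initial Datum}
\begin{lm}\label{corr}
Let $u_0\in H^{r+1}$ satisfy the compatibility conditions up to order $m$, with $(0,u_0)$ in an admissible class. There are smooth $m$-jets $p^n$ and smooth sections $F^n_j$ such that $\tn{p^n-P}_r\to0$, $F^n_j\to0$ in $C^\infty$, and, at $t=0$,
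\begin{equation}\label{ccn}
p^n_j\in V\quad(1\leq j\leq m),\qquad \omega_j(p^n)+D^*a_j(p^n)=D^*F^n_j\quad(0\leq j<m).
\end{equation}
\end{lm}
\pf Consider the map $\Psi(p)=(\omega_j+D^*a_j)_{j<m}$ from a neighborhood of $P$ in the space of $m$-jets into $\mathcal{Y}=\prod_{j<m}Y^{r-2j}$. It is smooth, because each monomial is a bounded multilinear map whose coefficient depends smoothly on $Dp_0\in C^0$. Also $\Psi(P)=0$. Let $\mathcal{X}$ be the space of $m$-jets $q$ with $q_j\in V$ for all $j$ and $q_m=0$. We claim that on $\mathcal{X}$
\[
(\Psi'(P)q)_j=(D^*BD+\lambda)q_j+\Omega q_{j+1}+T_jq,\qquad \|T_jq\|_{Y^{r-2j}}\leq C\wk{q}.
\]
To see this, differentiate (\ref{chain}) in the direction $q$, with $i\leq r-2j$ in the first formula and $i\leq r-2j-2$ in the second. The derivatives of the remainders are bounded by $C\wk{q}$, by Lemma \ref{mono}(c). The terms in which $B$ or $\hat\Omega$ is differentiated are bounded by $C\|Dq_0\|_{C^0}$. The only other terms are $\lambda q_j$ and the commutators $[\nabla^i,B]Dq_j$ and $[\nabla^i,\hat\Omega]Dq_{j+1}$. These commutators are sums of products of weight at most $r$ with one factor taken from $q$. If that factor has weight zero or one, we estimate it in $L^\infty$. Otherwise the product has order at most $r-1$, and the exponents used for Lemma \ref{mono}(c) apply. This proves the claim.

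By Rellich's theorem the $T_j$ are compact. The remaining part of $\Psi'(P)$ is triangular, and it is an isomorphism from $\mathcal{X}$ onto $\mathcal{Y}$ by Lemma \ref{iso}. Hence $\Psi'(P):\mathcal{X}\to\mathcal{Y}$ is Fredholm. By density, there is a finite dimensional space $\mathcal{Z}$ of tuples $(F_j)_{j<m}$ of smooth sections such that $\Psi'(P)\mathcal{X}+D^*\mathcal{Z}=\mathcal{Y}$.

Choose smooth $m$-jets $\hat p^n\to P$ with $\hat p^n_j\in V$ for $j\geq1$. The map $(p,q,F)\mapsto\Psi(p+q)-D^*F$ has a surjective derivative in $(q,F)\in\mathcal{X}\times\mathcal{Z}$ at $(P,0,0)$. The implicit function theorem gives $(q^n,F^n)\to0$ such that $p^n=\hat p^n+q^n$ satisfies (\ref{ccn}).

Finally we show that $p=p^n$ is smooth. Its last entry is smooth. Suppose that $\tn{p}_k<\infty$ for some $k\geq r$. We prove $p_j\in H^{k+2-2j}$ by descending induction on $j$. Put $l=k+1-2j$ and assume $p_{j+1}\in H^{l-1}$. By (\ref{chain}) and Lemma \ref{mono}(a), we have $\omega_j,a_j\in H^{l-1}$ and $\nabla^{l-1}a_j-B\nabla^{l-1}Dp_j\in H^1$. By (\ref{ccn}), $D^*a_j\in Y^l$. Lemma \ref{ell} with $v=p_j$, $W=a_j$, and $b=\hat p^n_j$ gives $p_j\in H^{l+1}$. Thus $\tn{p}_{k+1}<\infty$, and the lemma follows by induction on $k$. \epf

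\section{Estimates for the Associated Linear Problem}
Differentiating (\ref{R}) in time leads to equations of the form
\begin{equation}\label{lin}
\Omega(v_t+h)+D^*W+\ep(D^*W_t+\lambda v_t)=0,\qquad W=BDv+G.
\end{equation}
In this section the coefficients are given functions. We assume that $\Omega\in C^1([0,T];C^1)$ is skew-symmetric and invertible, that $B\in C^1([0,T];C^0)$ is symmetric and satisfies (\ref{Ga}), and that $h\in L^2(0,T;V)$ and $G\in H^1(0,T;L^2)$. No spatial regularity of $G$ is required.

\begin{pr}\label{energy}
Let $0\leq\ep\leq1$ and $\beta=\sup|B_t|$. A solution $v\in H^1(0,T;V)$ of {\rm(\ref{lin})} satisfies
\begin{equation}\label{L}
\|v(t)\|_1^2\leq C{\rm e}^{C(1+\beta^2)t}\Big\{\|v(0)\|_1^2+\|G(0)\|^2+\int_0^t\big(\|h\|_1^2+\|G_t\|^2\big){\rm d}\tau\Big\},
\end{equation}
where $C$ depends only on $c$, $\lambda$, $\sup|B|$, and $\sup_t\|\Omega^{-1}\|_{C^1}$.
\end{pr}
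\pf We use the modified energy (\ref{modE}) in the form
\[
\mathcal{E}=\tfrac12(BDv,Dv)+(G,Dv)+\tfrac{\lambda}{2}\|v\|^2.
\]
Put $\psi=h-\lambda\Omega^{-1}v\in V$ and test (\ref{lin}) with $v_t+\psi$. Since $\Omega$ is skew-symmetric,
\[
\big(\Omega(v_t+h),v_t+\psi\big)=\lambda(v_t+h,v).
\]
The terms of $\frac{{\rm d}}{{\rm d}t}\mathcal{E}$ which contain $v_t$ are exactly $(W,Dv_t)+\lambda(v,v_t)$. Hence
\begin{align*}
\frac{{\rm d}}{{\rm d}t}\mathcal{E}={}&\tfrac12(B_tDv,Dv)+(G_t,Dv)-(W,D\psi)-\lambda(h,v)\\
&-\ep\big\{(W_t,D(v_t+\psi))+\lambda(v_t,v_t+\psi)\big\}.
\end{align*}
Put $\Theta=(1+\beta)\|v\|_1+\|G\|+\|h\|_1+\|G_t\|$. The first line is at most $C\Theta^2$. Since $W_t=BDv_t+B_tDv+G_t$, the expression in braces is at least $c\|v_t\|_1^2-C\Theta\|v_t\|_1-C\Theta^2\geq-C\Theta^2$. The quantity $\mathcal{E}+(1+c^{-1})\|G\|^2$ is equivalent to $\|v\|_1^2+\|G\|^2$, and its derivative is at most $C\Theta^2$. Gronwall's inequality gives (\ref{L}). \epf

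For $\ep=0$ we need the estimate for less regular solutions, together with its stability under changes of the coefficients.

\begin{pr}\label{rough}
Let $\ep=0$, let $v\in L^2(0,T;V)\cap H^1(0,T;V^*)$ solve {\rm(\ref{lin})}, and let $T'<T$.
\begin{itemize}
\item[{\rm(a)}] We have $v\in C([0,T'];V)$, and {\rm(\ref{L})} holds on $[0,T']$.
\item[{\rm(b)}] Let $v^n$ be solutions of the same kind for $\Omega^n,B^n,h^n,G^n$, where $\Omega^n\to\Omega$ and $B^n\to B$ in the spaces above. Then, uniformly for $t\leq T'$ as $n\to\infty$,
\begin{align*}
\|(v^n-v)(t)\|_1^2\leq C\Big\{&\|(v^n-v)(0)\|_1^2+\|(G^n-G)(0)\|^2\\
&+\int_0^t\big(\|h^n-h\|_1^2+\|G^n_t-G_t\|^2\big){\rm d}\tau\Big\}+o(1).
\end{align*}
\end{itemize}
\end{pr}
\pf Set $z^\delta(t)=\int_0^1\phi(s)z(t+\delta s){\rm d}s$, where $\phi\in C_0^\infty(0,1)$ is nonnegative and has integral one. We recall Friedrichs' lemma. If $\mathcal{H}$ is a Hilbert space, $A\in C^1([0,T];\mathcal{L}(\mathcal{H}))$, and $z\in L^2(0,T;\mathcal{H})$, then $(Az)^\delta-Az^\delta\to0$ in $H^1(0,T';\mathcal{H})$. Indeed, these commutators are uniformly bounded from $L^2$ to $H^1$, and the convergence is clear for smooth $z$.

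The function $v^\delta$ solves (\ref{lin}) with $h$ and $G$ replaced by
\begin{align*}
h_\delta&=\Omega^{-1}\big[(\Omega h)^\delta+\partial_t\{(\Omega v)^\delta-\Omega v^\delta\}-(\Omega_tv)^\delta+\Omega_tv^\delta\big],\\
G_\delta&=G^\delta+(BDv)^\delta-BDv^\delta.
\end{align*}
By Friedrichs' lemma, $h_\delta\to h$ in $L^2(0,T';V)$ and $G_\delta\to G$ in $H^1(0,T';L^2)$. When $\ep=0$, Proposition \ref{energy} applies in both directions of time. We apply it to $v^\delta-v^{\delta'}$, starting from a Lebesgue point of $v$. This shows that $v^\delta$ converges in $C([0,T'];V)$, and (a) follows.

For fixed $\delta$, the function $v^\delta$ also solves the equation with coefficients $\Omega^n,B^n$ and data
\[
(\Omega^n)^{-1}\Omega(v^\delta_t+h_\delta)-v^\delta_t,\qquad G_\delta+(B-B^n)Dv^\delta.
\]
As $n\to\infty$, these tend to $h_\delta$ in $L^2(0,T';V)$ and to $G_\delta$ in $H^1(0,T';L^2)$. We apply (a) to $v^n-v^\delta$, let $n\to\infty$, and then let $\delta\to0$. This proves (b). \epf

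\section{Construction of the Solution of (\ref{P})}
Let $u_0\in H^{r+1}$ satisfy $(0,u_0)\in\cA$ and the compatibility conditions up to order $m$. There are $\rho\in(0,1]$ and an admissible class $\cA'$, depending only on $\cA$, such that $(t,w)\in\cA'$ whenever $|t|\leq\rho$ and $\|w-u_0\|_{C^2}\leq2\rho$. We use the constant $\lambda$ of $\cA'$ in (\ref{R}).

\subsection{Existence for the Regularized Problem}
With $p^n$ and $F^n_j$ from Lemma \ref{corr}, we put
\[
F^n(t)=\sum_{j=0}^{m-1}\frac{t^j}{j!}\Big\{F^n_j+\ep_n\big(a_{j+1}(p^n)+\lambda(p^n_{j+1},0)\big)\Big\}.
\]
Since $p^n$ is smooth, we can choose $\ep_n\in(0,1/n]$ so small that the coefficients of this polynomial tend to zero in $H^r$. We consider (\ref{R}) with $\ep=\ep_n$, $F=F^n$, and $p_0=p^n_0$. If $a'$ denotes the derivative of $a$ in its explicit argument $t$, the equation is
\[
u_t=\big\{\Omega+\ep(D^*BD+\lambda)\big\}^{-1}D^*(F-a-\ep a').
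\]
By Lemma \ref{iso}, this is an ordinary differential equation in $p_0+(V\cap H^{r+1})$. Its right-hand side is smooth on the open set where $Du$ takes values in $\cO$ and (\ref{Ga}) holds for some $c>0$. For fixed $\ep$ it is bounded as long as $(t,u)\in\cA'$ and $\|u\|_{r+1}$ is bounded. Hence, for large $n$, there is a solution $u^n$ which is $C^\infty$ in time with values in $H^{r+1}$, and it continues as long as these two conditions hold.

Differentiate (\ref{R}) $j$ times at $t=0$, where $j<m$. The resulting equation determines $\partial_t^{j+1}u^n(0)\in V$ uniquely from the lower time derivatives. By (\ref{ccn}) and the choice of $F^n$, the jet $p^n$ satisfies the same equations. Thus
\begin{equation}\label{init}
\partial_t^ju^n(0)=p^n_j\qquad(0\leq j\leq m).
\end{equation}

\subsection{Uniform Estimate with respect to $\ep$}
We write $v=\partial_t^mu$ and $\cN(t)=\sup_{\tau\leq t}\tn{u(\tau)}_r$. The first step is to control $\cN$ by $v$.

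\begin{pr}\label{recover}
Let $u$ solve {\rm(\ref{R})} on $[0,T]$, with $u\in C^\infty([0,T];H^{r+1})$ if $\ep>0$, and $u\in X^m_T$ if $\ep=0$. Assume that $(t,u(t))\in\cA'$ and that $\tn{u(0)}_r$, $\tn{u(t)}_{r-2}$, and $\|\partial_t^jF(t)\|_r$ for $j<m$ are at most $K_1$. Then
\[
\cN(t)\leq C\Big(1+\sup_{\tau\leq t}\|v(\tau)\|_1\Big),
\]
where $C$ depends on $m$, $\cA'$, and $K_1$, but not on $\ep$.
\end{pr}
\pf Let $j<m$, $l=r-2j$, and $y=D^*a_j+\lambda\partial_t^ju$. Equation (\ref{R}) gives
\[
\ep y_t+y=z:=D^*\partial_t^jF+\lambda\partial_t^ju-\omega_j.
\]
Hence $\|y(t)\|_{Y^l}\leq\|y(0)\|_{Y^l}+\sup_{\tau\leq t}\|z(\tau)\|_{Y^l}$. The first term is bounded by Lemma \ref{mono}(a). By (\ref{chain}), Lemma \ref{mono}(c), and interpolation,
\begin{gather*}
\|\omega_j\|_{l-1}\leq C\|\partial_t^{j+1}u\|_{l-1}+C(1+\cN)^{7/8},\\
\|\nabla^{l-1}a_j-B\nabla^{l-1}D\partial_t^ju\|_1+\|a_j\|_{l-1}+\|\partial_t^ju\|_l\leq C(1+\cN)^{7/8}.
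\end{gather*}
We apply Lemma \ref{ell} to $\partial_t^ju$ and $W=a_j$, with $b=u(0)$ if $j=0$ and $b=0$ otherwise. This gives
\[
\sup_{\tau\leq t}\|\partial_t^ju\|_{l+1}\leq C\sup_{\tau\leq t}\|\partial_t^{j+1}u\|_{l-1}+C(1+\cN(t))^{7/8}.
\]
We use this for $j=m-1,\ldots,0$ and absorb the last term by Young's inequality. \epf

Since $\partial_t^mF=0$, the function $v$ solves (\ref{lin}) with
\begin{equation}\label{hG}
G=a_m-BDv,\qquad h=\Omega^{-1}\sum_{i=1}^m\binom{m}{i}(\partial_t^i\Omega)\,\partial_t^{m+1-i}u.
\end{equation}
We have $h\in V$, because the time derivatives of $u$ lie in $V$. The monomials in $G$ have weight at most $r$ and order at most $r-2$. Thus $G_t$ consists of monomials of weight at most $r+2$ and order at most $r$. The same is true of $Dh$, since $\Omega$ does not depend on $\nabla u$ and $\nabla\partial_t^ju$ is a component of $\partial_t^jU$. Lemma \ref{mono} yields
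\begin{equation}\label{nl}
\|G\|+\|G_t\|+\|h\|_1\leq
\begin{cases}
C(\tn{u}_r), & m\geq m_0,\\
C(\tn{u}_{r-2})(1+\tn{u}_r), & m>m_0.
\end{cases}
\end{equation}
Moreover, $\sup_M|B_t|\leq C(1+\tn{u}_{2m_0})$.

\begin{pr}\label{unif}
There are $T,K_2>0$, depending only on $m$, $\cA$, and a bound for $\|u_0\|_{r+1}$, such that for large $n$ the solution $u^n$ exists on $[0,T]$, stays in $\cA'$, and satisfies $\tn{u^n(t)}_r\leq K_2$.
\end{pr}
\pf Take $K_1\geq\tn{P}_r+2$. For large $n$ we have $\cN(0)\leq K_1-1$ by (\ref{init}), $\|p_0^n-u_0\|_{C^2}\leq\rho$, and $\|\partial_t^jF^n\|_r\leq1$ on $[0,1]$. Suppose that $t\leq T\leq\rho$ and $\cN(t)\leq2K_2$. Integration in time and interpolation give
\[
\tn{u(t)}_{r-2}\leq K_1-1+CTK_2,\qquad \|u(t)-u(0)\|_{C^2}\leq C\|u(t)-u(0)\|_r\leq CT^{1/2}K_2.
\]
If $T$ is small in terms of $K_2$, the hypotheses of Proposition \ref{recover} therefore hold. Combining that proposition with (\ref{L}) and (\ref{nl}), we obtain
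\[
\cN(t)\leq C_1\big\{1+{\rm e}^{C_2T}(1+C_2T)\big\},
\]
where $C_2$ depends on $K_2$ but $C_1$ does not. We fix $K_2=\max\{K_1,4C_1\}$ and then take $T$ so small that the right-hand side is at most $K_2$. The continuity of $\cN$ and the continuation property in section 5.1 complete the proof. \epf

\subsection{The Limit $\ep\to+0$}
A subsequence of $u^n$ converges in $X^{m-1}_T$ to some $u\in\tilde X^m_T$, which stays in $\cA'$ and satisfies the same bound. The terms of (\ref{R}) containing $\ep_n$ or $F^n$ tend to zero in $V^*$, so $u$ solves (\ref{W}). To obtain continuity in time in the highest norm, we use the following estimate.

\begin{lm}\label{diff}
Let $p$ and $\tilde p$ be $m$-jets which satisfy {\rm(\ref{ccw})} at times $t$ and $\tilde t$, with $(t,p_0)$ and $(\tilde t,\tilde p_0)$ in an admissible class. If $b\in H^{r+1}$ and $p_0-\tilde p_0-b\in V$, then
\[
\tn{p-\tilde p}_r\leq C\big(\|p_m-\tilde p_m\|_1+\tn{p-\tilde p}_{r-2}+\|b\|_{r+1}+|t-\tilde t|\big),
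\]
where $C$ depends on the class and on bounds for $\tn{p}_r$ and $\tn{\tilde p}_r$.
\end{lm}
\pf Let $j<m$ and $l=r-2j$. We apply Lemma \ref{ell} to $p_j-\tilde p_j$ and $W=a_j-\tilde a_j$, with $B$ evaluated at $(t,p_0)$. Then $D^*W=\tilde\omega_j-\omega_j$, and $R$ is the difference of the remainders in (\ref{chain}) plus $(B-\tilde B)\nabla^{l-1}D\tilde p_j$. The differences $B-\tilde B$ and $\hat\Omega(t,Dp_0)-\hat\Omega(\tilde t,D\tilde p_0)$ are bounded in $C^1$ by $C(|t-\tilde t|+\wk{p-\tilde p})$. With Lemma \ref{mono}(c) we get
\[
\|p_j-\tilde p_j\|_{l+1}\leq C\big(\|p_{j+1}-\tilde p_{j+1}\|_{l-1}+\wk{p-\tilde p}+\|b\|_{r+1}+|t-\tilde t|\big).
\]
Iteration in $j$ and Young's inequality finish the proof. \epf

\begin{pr}\label{cont}
Let $u\in\tilde X^m_T$ solve {\rm(\ref{W})} and stay in an admissible class. Then $u\in X^m_{T'}$ for every $T'<T$, and Proposition {\rm\ref{rough}} applies to $v=\partial_t^mu$ with the data {\rm(\ref{hG})}.
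\end{pr}
\pf The jets of the time mollifications of $u$ converge to that of $u$ in $\tn{\cdot}_r$, boundedly and almost everywhere. By Lemma \ref{mono}(a), the chain rule formulas for $a_j$ with $j\leq m$, for $\omega_j$ with $j<m$, for $G_t$, and for $\partial_t(\omega_{m-1}-\Omega v)$ therefore hold in the sense of distributions. Differentiating (\ref{W}) $m$ times gives $\partial_t(\Omega v)\in L^\infty(0,T;V^*)$. Since $\Omega^{-1}\in C^1([0,T];C^1)$ acts on $V^*$, we have $v_t\in L^\infty(0,T;V^*)$, and (\ref{lin}) holds with $\ep=0$.

By Proposition \ref{rough}(a), $v\in C([0,T'];V)$. All terms of (\ref{ccw}) are now continuous in time with values in $V^*$, so (\ref{ccw}) holds at every $t\leq T'$. We apply Lemma \ref{diff} with $b=0$ to the jets of $u$ at two times. Since $u\in X^{m-1}_T$, this shows that $u\in X^m_{T'}$. \epf

After shrinking $T$, we have thus constructed a solution in $X^m_T$ for each $m\geq m_0$, with $T$ depending on $m$ for the moment. The construction can be started at any initial time.

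\subsection{Uniqueness, Regularity, and Continuous Dependence}
{\it Proof of Theorem {\rm\ref{thP}}.} We begin with uniqueness. Let $u,\tilde u\in C^1([0,T];C^1)$ solve (\ref{W}), and let $u$ stay in an admissible class. Suppose that they agree up to time $t_0<T$. For $t$ near $t_0$, the matrix
\[
\bar B=\int_0^1B\big(t,D\tilde u+\theta D(u-\tilde u)\big){\rm d}\theta
\]
is defined and satisfies (\ref{Ga}) with a smaller $c$. The difference $u-\tilde u$ solves (\ref{lin}) with $\ep=0$, coefficients $\Omega(u)$ and $\bar B$, and
\[
G=0,\qquad h=\Omega(u)^{-1}\big(\Omega(u)-\Omega(\tilde u)\big)\tilde u_t.
\]
Since $\|h\|_1\leq C\|u-\tilde u\|_1$, estimate (\ref{L}) and Gronwall's inequality show that $u=\tilde u$ beyond $t_0$. Hence they agree on $[0,T]$.

Next, let $u\in X^{m_0}_{T_0}$ be the solution constructed for $m_0$. The time $T_0$ depends only on $\cA$ and $K_0$. We show by induction on $m$ that $u\in X^m_\tau$ for all $\tau<T_0$, with a bound depending only on $m$, $\cA$, $K_0$, and a bound for $\|u_0\|_{r+1}$.

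Let $m>m_0$, and let $T^*$ be the supremum of those $\tau<T_0$ for which $u\in X^m_\tau$. It is positive by existence and uniqueness. The induction hypothesis bounds $\tn{u}_{r-2}$. Propositions \ref{recover} and \ref{cont}, estimate (\ref{L}), and the second line of (\ref{nl}) give
\[
\cN(t)^2\leq C+C\int_0^t\cN(\tau)^2{\rm d}\tau\qquad(t<T^*).
\]
This yields the required bound on $[0,T^*)$. Suppose that $T^*<T_0$. Along a sequence of times increasing to $T^*$, the jets of $u$ converge weakly for $\tn{\cdot}_r$ and strongly for $\tn{\cdot}_{r-2}$. The relations (\ref{ccw}) pass to the limit, by Lemma \ref{mono}(c) and because $p_m$ enters only through $\Omega p_m$. So $u(T^*)$ belongs to $H^{r+1}$ and satisfies the compatibility conditions up to order $m$ at time $T^*$. By existence and uniqueness, $u$ is of class $X^m$ on some interval $[T^*,T^*+\delta]$. Since it is of class $X^{m-1}$ across $T^*$, it belongs to $\tilde X^m_{T^*+\delta}$. Proposition \ref{cont} now contradicts the definition of $T^*$. We may therefore take $T=T_0/2$ for all $m$.

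Finally, let $u_0^n\to u_0$ in $H^{r+1}$ be data as in the theorem, and let $u^n$ now denote the corresponding solutions of (\ref{W}). Fix $T_1\in(T,T_0)$. The $u^n$ are bounded in $X^m_{T_1}$. By compactness and uniqueness, they converge to $u$ in $X^{m-1}_{T_1}$ and in $C^1([0,T_1];C^1)$. Put $e_n(t)=\tn{u^n(t)-u(t)}_r$, so that $e_n(0)\to0$. Lemma \ref{diff} with $b=u_0^n-u_0$ and Lemma \ref{mono}(a) give
\[
e_n\leq C\|v^n-v\|_1+o(1),\qquad \|G^n-G\|+\|G^n_t-G_t\|+\|h^n-h\|_1\leq Ce_n.
\]
By Proposition \ref{rough}(b), $e_n(t)^2\leq C\int_0^te_n^2{\rm d}\tau+o(1)$ uniformly on $[0,T]$. Hence $u^n\to u$ in $X^m_T$. \epf

\section{Construction of the Schr\"odinger Flow}
Sobolev classes of maps into $N$ are defined by local charts, as usual.

\begin{df}{\rm (Compatibility conditions for (\ref{SM}))}\label{ccSM}
The map $u_0\in H^{2m+1}(M;N)$ satisfies the compatibility conditions up to order $m$ if, with time derivatives at $t=0$ computed from the equation in local coordinates, $\partial_t^ju=0$ on $\Gamma_D$ for $1\leq j\leq m$ and $\partial_t^j(\partial_{\nu_t}u)=0$ on $\Gamma_N$ for $0\leq j<m$.
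\end{df}
By the chain rule, this does not depend on the coordinates.

\medskip
\noindent{\it Proof of Theorem {\rm\ref{thSM}}.} Let $\rho$ be smaller than the injectivity radius on a compact neighborhood of $u_0(M)$. Choose a smooth map $\bar u$ uniformly close to $u_0$, put $E=\bar u^*TN$, and set $\Phi(x,w)=\exp_{\bar u(x)}w$ for $|w|<\rho$. Then $u_0=\Phi(\cdot,w_0)$ with $w_0\in H^{2m+1}$, and the fiber derivative $\Phi'=\partial_w\Phi$ is invertible. We use $g_0$ as the reference metric and write ${\rm dvol}_{g_t}=\vartheta\,{\rm dvol}_{g_0}$. For $u=\Phi(\cdot,w)$ define
\[
L(t,x,w,\nabla w)=\tfrac12\vartheta\,|{\rm d}u|^2_{g_t},\qquad \Omega(t,x,w)=-\vartheta\,\Phi'^*J\Phi'.
\]
Since $J$ is skew-symmetric and invertible, so is $\Omega$. The difference ${\rm d}u-\Phi'\nabla w$ depends only on $(x,w)$, so $L_{\xi\xi}$ is positive definite. Thus the pairs $(0,w)$ with $w$ near $w_0$ in $H^{2m_0+1}$ lie in one admissible class.

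The first variation formula for the energy gives, for $\varphi\in V$,
\[
(\Omega w_t,\varphi)+(a,D\varphi)=-\int_M\langle Ju_t+\tau_{g_t}(u),\Phi'\varphi\rangle+\int_{\Gamma_N}\langle\partial_{\nu_t}u,\Phi'\varphi\rangle,
\]
with the measures induced by $g_t$. Hence (\ref{SM}) for $u$ is equivalent to (\ref{P}) for $w$. The quantity $\nu\cdot L_\xi$ is the image of $\partial_{\nu_t}u$ under an invertible linear map depending smoothly on $(t,x,w)$, so Definitions \ref{cc} and \ref{ccSM} agree. In particular, the conditions are necessary. Existence, continuous dependence, and smoothness follow from Theorem \ref{thP}, because its $T$ does not depend on $m$. Two solutions which agree at some time lie in a common chart $\Phi$ shortly afterwards, so uniqueness follows as well. \epf

The same proof allows us to add to $L$ any smooth term which is affine in ${\rm d}u$, such as an anisotropy or a Dzyaloshinskii--Moriya energy. The condition on $\Gamma_N$ is then the natural boundary condition of the new energy.

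\section{Construction of the Vortex Membrane}
We call a smooth family of immersions $f(\cdot,t)$, $t\geq0$, {\it attached} if $f(\cdot,0)=f_0$, $f=f_0$ on $\Gamma_D$, and $f(\Gamma_N,t)\subset S$.

\begin{df}{\rm (Compatibility conditions for (\ref{SMCF}))}\label{ccSMCF}
The immersion $f_0$ satisfies the compatibility conditions if there is an attached family for which $f_t-J\mathbf{H}$ on $M$, and the component of $\mu$ tangent to $S$ on $\Gamma_N$, vanish to infinite order at $t=0$.
\end{df}
By Borel's lemma, this amounts to saying that the formal power series in $t$ determined by $f_0$ and the equation satisfies the boundary conditions. It is clearly necessary for a smooth solution.

\medskip
\noindent{\it Proof of Theorem {\rm\ref{thSMCF}}.} We first choose coordinates adapted to the wall, as Stahl \cite{St} does for the mean curvature flow. Give $M$ the metric induced by $f_0$, and let $E$ be the normal bundle of $f_0$. Since $f_0$ meets $S$ orthogonally, $E_x\subset T_{f_0(x)}S$ for $x\in\Gamma_N$. Choose an auxiliary metric on $N$ for which $S$ is totally geodesic near $f_0(\Gamma_N)$, for instance a product metric in a tubular neighborhood, patched by a partition of unity. Let $\Phi(x,u)=\exp_{f_0(x)}u$ for $u\in E_x$, using the exponential map of this metric. For small $\rho$, the map $\Phi$ is a local diffeomorphism on $\{|u|<\rho\}$ and sends the fibers over $\Gamma_N$ into $S$. From now on all geometric quantities refer to the original metric of $N$.

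For small $t$, every attached family can be written as
\begin{equation}\label{graph}
f(x,t)=\Phi\big(\chi_t(x),u(\chi_t(x),t)\big),
\end{equation}
where $u$ is a smooth section which vanishes at $t=0$ and on $\Gamma_D$, and the $\chi_t$ are diffeomorphisms of $M$ with $\chi_0={\rm id}$. To see this, extend $M$, $E$, and $\Phi$ slightly beyond $\partial M$, lift $f$ through $\Phi$ starting from the zero section, and let $\chi_t$ be the projection of the lift to the base. Near the zero section over $\Gamma_N$, the hypersurface $\Phi^{-1}(S)$ coincides with $E|_{\Gamma_N}$. Hence $\chi_t$ maps $\Gamma_N$ into itself, and it fixes $\Gamma_D$. As it is $C^1$-close to the identity, it is a diffeomorphism of $M$.

Next we derive the equation for a graph $\hat f=\Phi(\cdot,u)$. Its volume is $\int_ML(x,u,\nabla u)$ with a smooth $L$, and
\[
L(x,0,\xi)=\det\big(\delta_{ik}+\langle\xi_i,\xi_k\rangle\big)^{1/2}
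\]
in an orthonormal frame. Thus $L_{\xi\xi}(x,0,0)$ is the identity, and the zero section at $t=0$ lies in an admissible class. With a positive orthonormal frame $e_1,\ldots,e_d$ of $M$ and $\Phi'=\partial_u\Phi$, we define
\[
\langle\Omega Y,Z\rangle=-{\rm vol}_N\big(\hat f_*e_1,\ldots,\hat f_*e_d,\Phi'Y,\Phi'Z\big)\qquad(Y,Z\in E_x).
\]
Up to sign, this is the density of the Marsden--Weinstein form, for which the flow is known to be Hamiltonian \cite{MW,HV}. The vector $\hat f_*e_i$ depends on $\nabla u$ only through the term $\Phi'\nabla_{e_i}u$. Since $E$ has rank two, this term does not contribute. Hence $\Omega$ depends only on $(x,u)$. It is skew-symmetric, and it is invertible because $\Phi$ is a local diffeomorphism.

Denoting the normal component along $\hat f$ by $\perp$, we also have $\langle\Omega Y,Z\rangle=-L\,\langle J(\Phi'Y)^\perp,\Phi'Z\rangle$. The first variation formula for the volume gives, for $\varphi\in V$,
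\[
(\Omega u_t,\varphi)+(a,D\varphi)=-\int_M\langle J\hat f_t^\perp+\mathbf{H},\Phi'\varphi\rangle+\int_{\Gamma_N}\langle\mu,\Phi'\varphi\rangle,
\]
with the measures induced by $\hat f$. The space $\Phi'E_x$ projects isomorphically onto the normal plane. On $\Gamma_N$, it spans $TS$ together with $\hat f_*T\Gamma_N$, and $\mu$ is always orthogonal to the latter. Hence (\ref{P}) with $u_0=0$ is equivalent to
\begin{equation}\label{normal}
\hat f_t^\perp=J\mathbf{H}
\end{equation}
together with the initial and boundary conditions of (\ref{SMCF}).

Equation (\ref{normal}) and the orthogonality condition are invariant under time-dependent reparametrization. Writing the family of Definition \ref{ccSMCF} in the form (\ref{graph}), we obtain a section which solves (\ref{P}) to infinite order at $t=0$. So $u_0=0$ satisfies the compatibility conditions of all orders, and Theorem \ref{thP} gives a smooth solution $u$.

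By (\ref{normal}), $\hat f_t=J\mathbf{H}+\hat f_*X$ for a smooth time-dependent vector field $X$ on $M$. On $\Gamma_D$ we have $\hat f_t=0$, so $X=0$. On $\Gamma_N$ the vector $\hat f_t$ is tangent to $S$, so $\langle\hat f_*X,\mu\rangle=0$ and $X$ is tangent to $\Gamma_N$. Therefore
\begin{equation}\label{ode}
\partial_t\chi_t=-X(\chi_t,t),\qquad\chi_0={\rm id},
\end{equation}
defines diffeomorphisms of $M$ which fix $\Gamma_D$ pointwise, and (\ref{graph}) solves (\ref{SMCF}).

Conversely, any smooth solution of (\ref{SMCF}) has the form (\ref{graph}) for a short time, where $u$ solves (\ref{P}) and $\chi_t$ solves (\ref{ode}). Both are uniquely determined. Repeating this argument from the last time up to which two solutions agree, we obtain uniqueness on their common interval of existence. \epf

\end{document}
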